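\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dm}{\operatorname{Diff}^1_m(M)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Staircase horseshoes and symbolic extensions]{Staircase horseshoes and symbolic extensions of generic volume preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Catalan's theorem that a $C^1$-generic volume preserving diffeomorphism is either partially hyperbolic, with one-dimensional center bundles, or has no symbolic extension. The proof uses no blenders, homoclinic tangencies, smoothing of conservative maps or entropy structures. The horseshoes it needs come from a single shear and are given by an explicit formula.
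\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

A \emph{symbolic extension} of a homeomorphism $f$ of a compact metric space $M$ consists of a subshift $(Y,\sigma)$ on finitely many symbols and a continuous surjection $\pi:Y\to M$ with $\pi\circ\sigma=f\circ\pi$.

By the work of Buzzi \cite{Bu} and of Boyle, D.~Fiebig and U.~Fiebig \cite{BFF}, every $C^\infty$ diffeomorphism of a compact manifold has one. In the $C^1$ topology, Downarowicz and Newhouse \cite{DN} found that a generic area preserving diffeomorphism has none unless it is Anosov. Catalan and Tahzibi \cite{CT} obtained the same alternative for symplectic diffeomorphisms, and Catalan \cite{C} settled the volume preserving case, which is our subject.

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge3$, and let $\dm$ be the space of $C^1$ diffeomorphisms preserving its volume $m$. All perturbations take place in this space. A continuous $Df$-invariant splitting $TM=E_0\oplus\dots\oplus E_k$ is \emph{dominated} if, for some $L\geq 1$,
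\begin{equation}\label{dom}
\|Df^Lu\|\le\tfrac12\|Df^Lv\|
\end{equation}
for every $j$ and all unit vectors $u\in E_0\oplus\dots\oplus E_{j-1}$ and $v\in E_j\oplus\dots\oplus E_k$ based at the same point. The \emph{index} of a dominated splitting $E\oplus F$ is $\dim E$, and the index of a hyperbolic set is its stable dimension. Following \cite{C,CSY}, we call $f$ \emph{partially hyperbolic} if it has a dominated splitting $E^s\oplus E^c_1\oplus\dots\oplus E^c_l\oplus E^u$, $l\ge0$, where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and each $E^c_j$ is one-dimensional.

\begin{mainthm}[Catalan \cite{C}]\label{main}
Every diffeomorphism in some residual set $\mathcal R\subset\dm$ either is partially hyperbolic or has no symbolic extension.
\end{mainthm}

The two cases exclude each other, by D\'iaz, Fisher, Pac\'ifico and Vieitez \cite{DFPV}.

The proof in \cite{C} builds blenders and, from them, robust homoclinic tangencies. It then smooths and linearizes the map, flattens a tangency, bends it into a Newhouse snake \cite{N}, and estimates the entropy and the exponents of the resulting horseshoe. It ends with a criterion from \cite{DN} which rests on the entropy theory of Boyle and Downarowicz \cite{BD}. For dissipative homoclinic classes, Arbieto, Armijo, Catalan and Senos \cite{AACS} replaced the blenders by Gourmelon's theorem on the creation of tangencies \cite{G}, keeping the snake and the criterion. Buzzi, Crovisier and Fisher \cite{BCF,BCF2} constructed linear horseshoes of optimal entropy near periodic orbits with weak domination, also in the conservative case. Their construction again uses linearization and tangencies.

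Theorem \ref{main} does not need optimal entropy, and we show that it does not need a tangency either. A small angle between the stable and unstable spaces of a long periodic orbit is enough. We compose the return derivative with a shear whose profile is a staircase. On each step the shear is a translation, so a horseshoe can be written down as a geometric series, and the derivative on it is unchanged. There are no exponents left to estimate.

We divide the proof into three statements. A \emph{horseshoe} is a hyperbolic set $\Lambda=\Lambda_0\sqcup f(\Lambda_0)\sqcup\dots\sqcup f^{n-1}(\Lambda_0)$ such that $f^n|\Lambda_0$ is conjugate to the full shift on $N\geq2$ symbols. Its entropy is $\frac1n\log N$, and $\mathcal M(\Lambda)$ denotes its set of invariant probability measures. We write $\mu_O$ for the invariant probability measure on a periodic orbit $O$. The probability measures on $M$ carry the weak$^*$ topology.

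\begin{mainprop}\label{count}
Let $\mathcal P$ be a nonempty family of periodic orbits of $f$, and let $c>0$. Suppose that for every $O\in\mathcal P$ and every neighborhood $\mathcal W$ of $\mu_O$ there is a horseshoe $\Lambda$ of entropy at least $c$, with $\mathcal M(\Lambda)\subset\mathcal W$, all of whose periodic orbits belong to $\mathcal P$. Then $f$ has no symbolic extension.
\end{mainprop}

This is the mechanism of \cite{DN}. We prove it by counting words over periodic points, an idea that goes back to the example in \cite[Section 3]{BFF}.

Given $\chi>0$, call a hyperbolic set \emph{$\chi$-hyperbolic} if there are $C>0$ and $\chi'>\chi$ such that $\|Df^n|E^s\|$ and $\|Df^{-n}|E^u\|$ are at most $Ce^{-\chi'n}$ for all $n\ge0$. For an open set $\mathcal W$ of probability measures, let $\mathcal H(i,\chi,\mathcal W)$ be the set of diffeomorphisms in $\dm$ having a $\chi$-hyperbolic horseshoe $\Lambda$ of index $i$ and entropy at least $\chi/2$, with $\mathcal M(\Lambda)\subset\mathcal W$.

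\begin{mainthm}\label{horse}
Suppose that $f\in\dm$ has no dominated splitting of index $i$. Let $O$ be a $\chi$-hyperbolic periodic orbit of index $i$ whose transverse homoclinic points are dense in $M$. Then $f$ is in the closure of $\mathcal H(i,\chi,\mathcal W)$ for every open set $\mathcal W$ containing $\mu_O$.
\end{mainthm}

Let $I(f)$ be the set of indices of the hyperbolic periodic orbits of $f$. Since $f$ preserves volume, $I(f)\subset\{1,\dots,d-1\}$.

\begin{mainthm}\label{ph}
Let $f\in\dm$ be transitive, with all periodic orbits hyperbolic and $I(f)\neq\emptyset$. Suppose that $I(g)\subset I(f)$ for all $g$ near $f$. If $f$ has a dominated splitting of index $i$ for each $i\in I(f)$, then $f$ is partially hyperbolic.
\end{mainthm}

In substance Theorem \ref{ph} is known; see Liang, Sun and Yang \cite[Lemma 3.7]{LSY}, and \cite{C,CSY}. We include a proof. It closes a heterodimensional cycle as in \cite{ABCDW,AC} and uses the ergodic closing lemma as Ma\~n\'e \cite{M} does. One elementary lemma takes the place of both the reduction to real eigenvalues and Ma\~n\'e's theory of uniformly contracting families.

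Section 2 lists the general tools that we quote, constructs the horseshoe and proves Theorem \ref{horse}. Section 3 proves Theorem \ref{ph}. Proposition \ref{count} and Theorem \ref{main} are proved in Section 4.

\section{A staircase horseshoe and some perturbation results}

For subspaces $E,F\subset T_xM$, let $\angle(E,F)$ be the least distance between a unit vector of $E$ and a unit vector of $F$. Periods are always minimal periods. The central construction is the next proposition.

\begin{proposition}\label{stair}
For every neighborhood $\mathcal V$ of the identity in $\dm$ there is $\delta>0$ with the following property. Let $q$ be a hyperbolic periodic point of $g\in\dm$, of index $i$ and period $n$, and put $A=Dg^n(q)$. Suppose that
\begin{equation}\label{hyp}
\angle(E^s(q),E^u(q))<\delta,\qquad \|A|E^s\|,\ \|A^{-1}|E^u\|<e^{-\chi n},\qquad e^{\chi n/2}\ge40 .
\end{equation}
Then for every open set $\mathcal W$ containing $\mu_{O(q)}$ there is $h\in\mathcal V$ with $g\circ h\in\mathcal H(i,\chi,\mathcal W)$.
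\end{proposition}

Apart from textbook material, we rely on four general results of conservative $C^1$ dynamics. All four are also used in \cite{C}.

\begin{lemma}[Franks' lemma, {\cite[Proposition 7.4]{BDP}}]\label{franks}
For every neighborhood $\mathcal V$ of the identity in $\dm$ there is $\varepsilon>0$ with the following property. If $X\subset M$ is finite and the maps $P_x\in\SL(T_xM)$, $x\in X$, are $\varepsilon$-close to the identity, then there is $h\in\mathcal V$, supported in an arbitrarily small neighborhood of $X$, with $h(x)=x$ and $Dh(x)=P_x$ for all $x\in X$.
\end{lemma}

When we replace $g$ by $g\circ h$ with such an $h$, we say that we \emph{insert} $P_x$ at $x$.

\begin{theorem}[Connecting lemma, \cite{H,WX}]\label{connect}
If $P,Q$ are hyperbolic periodic orbits of a transitive $f\in\dm$, then there is $g$ arbitrarily close to $f$ for which their continuations satisfy $W^u(P)\cap W^s(Q)\neq\emptyset$.
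\end{theorem}

\begin{theorem}[Ergodic closing lemma, \cite{M,Ar}]\label{closing}
For any invariant probability measure of $f\in\dm$ and almost every $x$, there are diffeomorphisms $g_t\to f$ with periodic points $q_t$ of period $n_t$ such that $\max_{0\le l\le n_t}\dist(g_t^lq_t,f^lx)\to0$.
\end{theorem}

\begin{theorem}[Robinson \cite{R}; Bonatti and Crovisier {\cite[Th\'eor\`eme 1.3]{BC}}]\label{generic}
There is a residual set $\mathcal R_0\subset\dm$ such that every $f\in\mathcal R_0$ is transitive and has periodic orbits, each of which is hyperbolic and has transverse homoclinic points dense in $M$.
\end{theorem}

We use the following standard facts on domination \cite[Appendix B]{BDV}. An invariant splitting with constant dimensions that satisfies \eqref{dom} on a dense invariant set extends to a dominated splitting of $TM$. Dominated splittings with given dimensions are unique, and those of different indices have a common dominated refinement. They persist under perturbation, continuously and with uniform constants.

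We also use the shadowing lemma and the stability of hyperbolic sets \cite[Chapter 18]{KH}. If $K$ is $\chi$-hyperbolic for $f$, so is every compact invariant set of a nearby map in a small neighborhood of $K$. The constants are uniform and the splittings vary continuously. Moreover $K$ has a continuation, conjugate to it by a map close to the inclusion. In particular, \emph{the sets $\mathcal H(i,\chi,\mathcal W)$ are open.}

Creating entropy by an oscillating perturbation is Newhouse's idea \cite{N}. Solving for the orbits directly from their symbols, as we do below, is in the spirit of Aubry and Abramovici \cite{AA}.

\begin{proof}[Proof of Proposition \ref{stair}]
Fix once and for all a smooth staircase $\phi:\R\to\R$, that is, a function with $\phi=0$ on $[-\frac13,\frac13]$ and $\phi(t+1)=\phi(t)+1$. We take $\delta\le1$ and work first in the Euclidean space $T_qM$.

\smallskip
\emph{The model.} Choose unit vectors $v^s\in E^s(q)$ and $v^u\in E^u(q)$ such that $v=v^s-v^u$ has norm less than $\delta$. Put $w=(v^s+v^u)/2$ and $\ell(x)=\langle x,w\rangle/\|w\|^2$. Then
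\[
\ell(v^s)=\ell(v^u)=\ell(w)=1,\qquad \ell(v)=0,\qquad \|\ell\|\le2 .
\]
Our shear is
\[
S(x)=x+\phi(\ell(x))\,v .
\]
Let $\lambda=e^{-\chi n}$ and $N=\lceil e^{\chi n/2}\rceil$, so that $N\lambda\le1/20$. For $a\in\{0,\dots,N-1\}^{\Z}$ define
\[
\xi(a)=\sum_{j\ge1}a_{-j}A^jv^s+\sum_{j\ge0}a_jA^{-j}v^u .
\]
The map $\xi$ is continuous, and
\[
|\ell(\xi(a))-a_0|\le\frac{4N\lambda}{1-\lambda}<\frac13 .
\]
Hence, near $\xi(a)$, the shear $S$ is the translation by $a_0v$. This translation replaces the term $a_0v^u$ of the series by $a_0v^s$. Therefore
\[
A\circ S(\xi(a))=\xi(\sigma a)\qquad\text{and}\qquad D(A\circ S)(\xi(a))=A .
\]
The point $\xi(a)$ determines $a_0$, and its orbit determines $a$, so $\xi$ is injective. Its image $\Sigma$ is thus an $n\chi$-hyperbolic set of index $i$ for $A\circ S$, conjugate to the full shift on $N$ symbols.

\smallskip
\emph{Cutting off.} Let $\Phi(t)=\int_0^t\phi$. Fix a smooth radial function $\beta$ equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For $R>0$ put
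\[
G(x)=\beta(x/R)\,\Phi(\ell(x)),\qquad Z=(\partial_wG)\,v-(\partial_vG)\,w .
\]
The vector field $Z$ has compact support and zero divergence. Since $\Phi(t)=O(t^2)$, $\Phi'(t)=O(|t|)$ and $\Phi''$ is bounded, $D^2G$ is bounded by a universal constant. So $\|DZ\|\le C\delta$ with $C$ universal, and the time-one map $\tilde S$ of $Z$ is volume preserving and satisfies $\|D\tilde S-\mathrm{Id}\|\le e^{C\delta}-1$. On the ball of radius $R$ we have $Z(x)=\phi(\ell(x))v$. As $\ell(v)=0$, we can fix $R$ so large that $\tilde S=S$ near $\Sigma$.

\smallskip
\emph{Rescaling.} Take a smooth volume preserving chart $\psi$ from a neighborhood of $0$ in $T_qM$ to $M$, with $\psi(0)=q$ and $D\psi(0)=\mathrm{Id}$. For small $r>0$ let $\psi_r(x)=\psi(rx)$, and extend $h_r=\psi_r\circ\tilde S\circ\psi_r^{-1}$ by the identity to an element of $\dm$. As $r\to0$, its support shrinks to $q$, and its $C^1$ distance from the identity is $O(\delta)+o(1)$. So there is a choice of $\delta$, depending only on $\mathcal V$, for which $h_r\in\mathcal V$ whenever $r$ is small enough.

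In the coordinate $\psi_r$, the return map $(g\circ h_r)^n$ near $q$ is
\[
(\psi_r^{-1}\circ g^n\circ\psi_r)\circ\tilde S .
\]
Since $g$ is $C^1$, this converges to $A\circ\tilde S$ in the $C^1$ topology on compact sets. For small $r$, the continuation of $\Sigma$ therefore gives a $\chi$-hyperbolic horseshoe $\Lambda$ of $g\circ h_r$, of index $i$ and entropy $\frac1n\log N\ge\chi/2$. Its $n$ pieces shrink to the $n$ points of $O(q)$, and each has mass $1/n$ for every invariant measure. Hence $\mathcal M(\Lambda)\subset\mathcal W$ for small $r$.
\end{proof}

The small angle is supplied by a classical argument of Ma\~n\'e \cite{M}. We apply it along a homoclinic orbit, where there are no eigenvalues to control.

\begin{lemma}\label{angle}
Let $f$ and $O$ be as in Theorem \ref{horse}, and let $\delta>0$. There is $g$ arbitrarily close to $f$, and equal to $f$ near $O$, for which $O$ has a transverse homoclinic point $z$ with $\angle(T_zW^s(O),T_zW^u(O))<\delta$.
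\end{lemma}

\begin{proof}
Let $\Gamma\subset M\setminus O$ be the set of transverse homoclinic points of $O$. Over $\Gamma$ put $E=TW^s(O)$ and $F=TW^u(O)$. We may assume that $\angle(E,F)\ge\delta$ on $\Gamma$, since otherwise $g=f$ works.

Fix a small $\eta>0$, and then a large $L$. Since $\Gamma$ is dense and $f$ has no dominated splitting of index $i$, there are $x\in\Gamma$ and unit vectors $u\in E(x)$, $v\in F(x)$ with $\|Df^Lu\|>\frac12\|Df^Lv\|$. Let $T\in\SL(T_xM)$ be the identity on $E$ and send $y\in F$ to $y+\eta\langle y,v\rangle u$. Let $\Delta$ multiply $E$ by $e^{(d-i)\eta}$ and $F$ by $e^{-i\eta}$, so that $\det\Delta=1$. By the bound on the angle, these maps are $O(\eta)$-close to the identity, uniformly in $x$ and $L$.

Insert $\Delta T$ at $x$ and $\Delta$ at $fx,\dots,f^{L-1}x$, with support disjoint from $O$ and from the rest of the orbit of $x$. For the resulting map $g$, the point $z=f^Lx$ is still homoclinic, and
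\[
T_zW^s(O)=E(z)=Dg^L(E(x)),\qquad T_zW^u(O)=Dg^L(F(x)).
\]
These spaces are transverse, and the second contains
\[
Dg^Lv=e^{-i\eta L}Df^Lv+\eta\, e^{(d-i)\eta L}Df^Lu .
\]
The last term lies in $E(z)$. The ratio of the norm of the first term to that of the last is less than $2\eta^{-1}e^{-d\eta L}$. So the angle at $z$ is less than $\delta$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{horse}]
Let $\mathcal V$ be a small neighborhood of the identity. Take $\delta$ from Proposition \ref{stair}, and $g$ and $z$ from Lemma \ref{angle}. Let $K$ be the union of $O$ and the $g$-orbit of $z$. By the inclination lemma, the splitting $E^s\oplus E^u=TW^s(O)\oplus TW^u(O)$ is continuous on $K$. For some $L$ and some $\chi'>\chi$ we have $\|Dg^L|E^s\|,\|Dg^{-L}|E^u\|<e^{-\chi'L}$ on $O$, hence at all but finitely many points of $K$. An orbit meets each exceptional point at most once, so $K$ is $\chi$-hyperbolic.

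Let $k,l\to\infty$ in such a way that $g^{-k}z$ and $g^lz$ tend to the same point of $O$. Shadowing the periodic pseudo-orbits $g^{-k}z,\dots,g^{l-1}z$ gives periodic points $q\to z$ whose orbits lie in arbitrarily small neighborhoods of $K$, with $\mu_{O(q)}\to\mu_O$. Their periods tend to infinity, because $z$ is not periodic. These orbits are $\chi$-hyperbolic of index $i$ with uniform constants, and the splitting at $q$ tends to the splitting at $z$. Eventually, then, \eqref{hyp} holds and $\mu_{O(q)}\in\mathcal W$. Proposition \ref{stair} gives $h\in\mathcal V$ with $g\circ h\in\mathcal H(i,\chi,\mathcal W)$.
\end{proof}

\section{Periodic indices and partial hyperbolicity}

Throughout this section $f$ satisfies the hypotheses of Theorem \ref{ph}. Write $I(f)=\{i_1<\dots<i_k\}$, and put $i_0=0$ and $i_{k+1}=d$. The given splittings combine into a dominated splitting
\[
TM=E_0\oplus\dots\oplus E_k,\qquad \dim E_j=i_{j+1}-i_j .
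\]
At a periodic point of index $i_j$, the stable space is $E_0\oplus\dots\oplus E_{j-1}$. We keep the same letters for the continuations of these bundles.

\begin{lemma}\label{weak}
Suppose that there are diffeomorphisms $g_t\to f$ with periodic points $q_t$ of periods $n_t\to\infty$ such that $B_t=Dg_t^{n_t}|E_j(q_t)$ satisfies
\[
\limsup_{t\to\infty}\frac1{n_t}\log|\det B_t|\le0\le\liminf_{t\to\infty}\frac1{n_t}\log\|B_t\| .
\]
Then $\dim E_j=1$.
\end{lemma}

\begin{proof}
Suppose that $s=\dim E_j\ge2$. Fix a small $\eta>0$, take $t$ large, and drop it from the notation. The map $B$ stretches some unit vector by at most $|\det B|^{1/s}\le e^{o(n)}$, and some unit vector $u$ by $\|B\|\ge e^{-o(n)}$. By domination, $Dg^n(q)$ contracts the bundles before $E_j$ and expands those after it. We will insert only maps that preserve $E_j$ and are the identity on the other bundles.

At each $g^lq$, $0\le l<n$, insert the map that multiplies $Dg^lu$ by $e^\eta$ and its orthogonal complement in $E_j$ by $e^{-\eta/(s-1)}$. The new return map $B'$ on $E_j(q)$ satisfies $\det B'=\det B$ and $\|B'\|\ge e^{\eta n}\|B\|$.

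The matrices $T\in\SL(s,\R)$ with $\|T-\mathrm{Id}\|\le\eta$ span the space of all matrices, because their span contains the identity and the tangent space $\{\tr=0\}$. So the maximum of $|\tr(B'T)|$ over these $T$ is a norm as a function of $B'$. Hence one of them satisfies $|\tr(B'T)|\ge\kappa\|B'\|$, where $\kappa>0$ depends only on $\eta$ and $s$. Insert this $T$ at $q$.

For large $t$, the map $B'T$ has an eigenvalue of modulus greater than $e^{\eta n/2}$, while $|\det(B'T)|<e^{\eta n/2}$. So it also has an eigenvalue of modulus less than $1$. If it has eigenvalues of modulus $1$, remove them by one more, arbitrarily small, insertion at $q$: dilate their generalized eigenspace and compensate on the contracting one. Now $q$ is hyperbolic, with index strictly between $i_j$ and $i_{j+1}$. For small $\eta$ and large $t$ the resulting diffeomorphism $g'$ is as close to $f$ as we wish. This contradicts $I(g')\subset I(f)$.
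\end{proof}

\begin{proof}[Proof of Theorem \ref{ph}]
\emph{The bundles $E_j$ with $0<j<k$ are one-dimensional.} Let $P$ and $Q$ be periodic orbits of indices $i_j$ and $i_{j+1}$. By Theorem \ref{connect}, a perturbation makes $W^u(P)$ meet $W^s(Q)$. Their dimensions add up to more than $d$, so Lemma \ref{franks} makes the intersection transverse, and therefore persistent. Pass to a nearby transitive map by Theorem \ref{generic}, and apply Theorem \ref{connect} again. We obtain $g$, arbitrarily close to $f$, with points
\[
x\in W^u(P)\cap W^s(Q),\qquad y\in W^u(Q)\cap W^s(P).
\]
The bundle $E_j$ is expanded over $P$ and contracted over $Q$. So, for some $\theta\in(0,1)$, the function $\log|\det(Dg|E_j)|$ has zero integral with respect to $\mu=\theta\mu_P+(1-\theta)\mu_Q$.

By the Hartman--Grobman theorem at $P$, for all large $a$ in some arithmetic progression there is an orbit segment of length $a$ from near $y$ to near $x$. Its first half follows the forward orbit of $y$ and its second half follows the backward orbit of $x$, with errors tending uniformly to $0$ as $a\to\infty$. In the same way there are segments of length $b$ from near $x$ to near $y$, passing by $Q$. Let $a,b\to\infty$ with $a/(a+b)\to\theta$.

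The points $x$ and $y$ are isolated in the compact set $P\cup Q\cup O(x)\cup O(y)$. So the segments meet two fixed small balls around $x$ and $y$ only at their endpoints. Postcompose $g$ with a volume preserving map, supported in these balls, that moves the end of each segment to the start of the other. Such a map is obtained by cutting off two translations, as in Section 2, and it tends to the identity in the $C^1$ topology.

We get diffeomorphisms tending to $g$, with orbits of period $a+b$ whose measures tend to $\mu$. Their return maps $B$ on $E_j$ satisfy $\frac1{a+b}\log|\det B|\to0$, and always $\|B\|\ge|\det B|^{1/\dim E_j}$. Letting $g\to f$ and taking a diagonal sequence, we conclude from Lemma \ref{weak} that $\dim E_j=1$.

\smallskip
\emph{The bundle $E_0$ is uniformly contracted.} Put $F=E_1\oplus\dots\oplus E_k$, and let $J_n$ and $J'_n$ be the Jacobians of $Df^n$ along $E_0$ and $F$. The product $J_nJ'_n$ is bounded, since $f$ preserves volume and $\angle(E_0,F)$ is bounded below. By domination, $J_n^{1/\dim E_0}/(J'_n)^{1/\dim F}\to0$ uniformly. Hence $J_n\to0$ uniformly, which settles the case $\dim E_0=1$.

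Suppose that $\dim E_0\ge2$ and that $E_0$ is not uniformly contracted. Then for every $n$ some unit vector of $E_0$ has an image of norm greater than $\frac12$ under $Df^n$. Average along these orbit segments in the unit sphere bundle of $E_0$, take a limit, and pass to an ergodic component. This gives an ergodic measure for $u\mapsto Df\,u/\|Df\,u\|$ for which $\log\|Df\,u\|$ has nonnegative integral. By Birkhoff's theorem, there are a point $x$ satisfying the conclusion of Theorem \ref{closing} and a unit vector $u\in E_0(x)$ with
\[
\lim_{n\to\infty}\tfrac1n\log\|Df^nu\|\ge0 .
\]
The point $x$ is not periodic, since $E_0$ is contracted over every periodic orbit. So the periods $n=n_t$ of the points $q=q_t$ given by Theorem \ref{closing} tend to infinity.

Write $g=g_t$. For $0\le l<n$, choose a unit vector $u_l\in E_0(g^lq)$ which is $o(1)$-close to $Df^lu/\|Df^lu\|$, uniformly in $l$ as $t\to\infty$. For $0<l<n$, insert at $g^lq$ a rotation of $E_0$ by an angle $o(1)$ which takes the direction of $Dg\,u_{l-1}$ to $u_l$, extended by the identity on $F$. The new diffeomorphisms still tend to $f$. Their bundles over $O(q)$ are the old ones, since these remain invariant and dominated. The new return map $B$ on $E_0(q)$ satisfies
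\[
\|B\|\ge\prod_{l=0}^{n-1}\|Dg\,u_l\|=e^{o(n)}\|Df^nu\|,\qquad |\det B|=e^{o(n)}J_n(x).
\]
Lemma \ref{weak} now gives $\dim E_0=1$, a contradiction.

The same argument for $f^{-1}$ shows that $E_k$ is uniformly expanded.
\end{proof}

\section{Non existence of symbolic extensions}

It remains to prove the counting criterion and to put the three statements together.

\begin{proof}[Proof of Proposition \ref{count}]
Suppose that $\pi:Y\to M$ is a symbolic extension. (If $Y$ is one-sided, ignore the negative coordinates below.) For a compact invariant set $K\subset M$, let $H(K)$ be the topological entropy of the subshift $\pi^{-1}(K)$. Put
\[
\alpha=\inf_{O\in\mathcal P}H(O)\in[0,\infty).
\]

\smallskip
\noindent\textbf{Claim.} \emph{If a horseshoe $\Lambda$ has entropy at least $c$ and all its periodic orbits are in $\mathcal P$, then $H(\Lambda)\ge\alpha+c$.}
\smallskip

Let $\Lambda_0$, $n$ and $N$ be as in the definition of a horseshoe. The zeroth symbol divides $\Lambda_0$ into $N$ compact sets, at mutual distance at least some $\rho>0$. Choose $b$ such that two points of $Y$ agreeing on $[-b,b]$ have images at distance less than $\rho$.

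Let $x$ be one of the $N^k$ points of $\Lambda_0$ fixed by $f^{nk}$, and let $w(x)$ be the number of words that points of $\pi^{-1}(x)$ display on $[0,nk)$. This fiber is $\sigma^{nk}$-invariant, so each of its points is a concatenation of those words. Therefore
\[
\alpha\le H(O(x))\le\frac1{nk}\log w(x).
\]
Two different such points $x$ are $\rho$-apart at some time in $[0,nk)$, so their fibers display no common word on $[-b,nk+b)$. Thus $\pi^{-1}(\Lambda)$ has at least $N^ke^{\alpha nk}$ words of length $nk+2b$. Letting $k\to\infty$ proves the Claim.

\smallskip
Now choose $O\in\mathcal P$ with $H(O)<\alpha+c$. By hypothesis there are horseshoes $\Lambda_t$ as in the Claim such that $\mathcal M(\Lambda_t)$ shrinks to $\mu_O$. Let $\nu_t$ be a measure of maximal entropy of the subshift $\pi^{-1}(\Lambda_t)$, and let $\nu$ be a limit point of these measures. Then $\pi_*\nu=\mu_O$, so $\nu$ is carried by $\pi^{-1}(O)$. Entropy is upper semicontinuous on a subshift, and so
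\[
H(O)\ge h_\nu(\sigma)\ge\liminf_{t\to\infty}H(\Lambda_t)\ge\alpha+c .
\]
This contradicts the choice of $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a countable base for the space of probability measures on $M$. Consider the countably many open sets
\[
\{g: i\in I(g)\}\qquad\text{and}\qquad\mathcal H(i,\chi,\mathcal W),
\]
where $0<i<d$, $\chi>0$ is rational and $\mathcal W$ is in the base. Their boundaries are closed and nowhere dense. Removing these boundaries from the set $\mathcal R_0$ of Theorem \ref{generic} leaves a residual set $\mathcal R$. An element of $\mathcal R$ that lies in the closure of one of these open sets lies in the set itself.

Let $f\in\mathcal R$ be not partially hyperbolic. By the choice of $\mathcal R$, we have $I(g)\subset I(f)$ for all $g$ near $f$. Theorem \ref{ph} then gives $i\in I(f)$ such that $f$ has no dominated splitting of index $i$. Choose a rational $\chi>0$ for which the family $\mathcal P$ of all $\chi$-hyperbolic periodic orbits of index $i$ is nonempty.

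Let $O\in\mathcal P$, and let $\mathcal W$ be an element of the base containing $\mu_O$. By Theorem \ref{horse}, $f$ is in the closure of $\mathcal H(i,\chi,\mathcal W)$, and hence in this set. So $f$ has a $\chi$-hyperbolic horseshoe $\Lambda$ of index $i$ and entropy at least $\chi/2$, with $\mathcal M(\Lambda)\subset\mathcal W$. Every periodic orbit of $\Lambda$ belongs to $\mathcal P$. By Proposition \ref{count} with $c=\chi/2$, the diffeomorphism $f$ has no symbolic extension.
\end{proof}

\end{document}
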